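# The Myhill–Nerode Problem for Monoidal Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Myhill–Nerode theorem for languages of string diagrams in free symmetric monoidal categories. Such a language is recognized by a deterministic monoidal automaton if and only if it is multiplicative and its syntactic prop has finitely many morphisms $1\to1$ and at most exponentially many morphisms $0\to n$. The automaton is canonical and minimal. For regular languages, we deduce that determinizability is equivalent to causal closure, and we show that it is undecidable. Neither symmetry nor determinism can be dropped from the theorem: in each case, a continuum of non-regular languages satisfies the corresponding exponential bounds.

## 1 Introduction

The Myhill–Nerode theorem [12] identifies the finite-state word languages without mentioning a machine, and then builds the machine from the language. Earnshaw and Sobociński [6] extended automata from words to string diagrams. They attached a syntactic pro to each language and proved that its hom-sets are finite when the language is regular. They left two problems open: to find a Myhill–Nerode theorem, and to characterize the languages of deterministic automata. For the second they proposed *causal closure* as a candidate.

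The difficulty is that an automaton keeps a separate state on each wire, whereas a syntactic class describes a whole bundle of wires, correlations included. A Myhill–Nerode theorem must split classes into states. We show that when wires may cross, counting decides whether this is possible. Write $s_L(n,m)$ for the number of syntactic classes of diagrams $n\to m$. Our main result (Theorem 18) is the following.

> A symmetric monoidal language $L$ is recognized by a finite deterministic monoidal automaton if and only if it is multiplicative, $s_L(1,1)$ is finite, and $s_L(0,n)$ grows at most exponentially in $n$.

Here *multiplicative* means that a diagram belongs to $L$ exactly when all its connected components do. Regularity is not assumed. Behind the theorem lies a gap: a single correlation between wires forces $s_L(0,rk)\geqslant k!$ for some $r$ and all $k$. For symmetric languages, the theorem also confirms that causal closure characterizes determinizability.

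We then determine how far counting can go. The theorem extends to planar languages whose syntactic pro admits a symmetry. For arbitrary planar languages, and for non-deterministic automata even with symmetry, we prove that no growth condition characterizes recognizability.

## 2 Related work

Earnshaw and Sobociński [6] work with planar diagrams. We use their automata and syntactic congruence, together with the symmetric diagrams of their later paper [7]. They prove that causal closure is necessary for determinism, and that a cartesian restriction structure on the syntactic pro of a regular language is sufficient. Section 6 strengthens the second result and gives a symmetric converse to the first. Heindel [9] had proposed a Myhill–Nerode theorem for planar diagrams, whose congruence was found to be flawed in [6]. Section 7 shows that finiteness of the corrected congruence does not imply regularity.

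Blum and Drewes [1] study DAG automata, which are essentially symmetric monoidal automata. Swapping two edges that carry the same state is their basic tool, and they minimize deterministic DAG automata. Our exchange relation adapts this operation. They start from an automaton, whereas we must recover one from a bare language. Potthoff, Seibert and Thomas [13] separated determinism from non-determinism on acyclic graphs.

Courcelle [4] and Bozapalidis and Kalampakas [2] take local finiteness of a congruence as the *definition* of a recognizable graph language. The latter also use the number of classes as a measure of complexity. Our theorem identifies the growth at which such a congruence comes from a deterministic automaton.

Schrijver [14] characterized the partition functions of edge-colouring models by the growth of connection ranks. Whistler [15] recently proved, using Deligne's theorem [5], that exponential rank growth characterizes mixed partition functions. Our theorem is a Boolean counterpart, and it shares with [14] the strategy of amplifying an obstruction to factorial size in tensor powers. Those proofs use linear structure and duals, neither of which is available here.

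## 3 Monoidal languages and their growth

### 3.1 Planar and symmetric diagrams

**Definition 1.** A *monoidal alphabet* $\Gamma$ is a finite set of generators, each with an arity and a coarity. We write $\mathscr F\Gamma$ for the free pro on $\Gamma$ and $\mathscr S\Gamma$ for the free prop. These are the free strict monoidal and free symmetric strict monoidal categories on $\Gamma$, with the natural numbers as objects.

We use the standard description [10] of a morphism $n\to m$ of $\mathscr S\Gamma$ as a finite acyclic network, up to isomorphism. Its boxes are labelled by generators and have ordered ports. Its wires match the $n$ inputs and the output ports of boxes bijectively with the $m$ outputs and the input ports of boxes. A wire that goes straight from an input to an output is *bare*. Every planar diagram in $\mathscr F\Gamma$ has an underlying network.

Composition is written $\alpha;\beta$, in diagrammatic order, and permutations are regarded as morphisms. A *scalar* is a diagram $0\to0$. We abbreviate $\alpha;(\gamma\otimes\mathrm{id})$ to $\alpha\cdot\gamma$. By sorting its boxes topologically, any $\alpha:0\to r$ in $\mathscr S\Gamma$ can be built from the empty diagram by the operations $-;\pi$ and $-\cdot\gamma$, for permutations $\pi$ and generators $\gamma$.

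### 3.2 Languages and automata

**Definition 2.** A *symmetric language* is a subset of $\mathscr S\Gamma(0,0)$, and a *planar language* is a subset of $\mathscr F\Gamma(0,0)$. A language $L$ is *multiplicative* if it contains the empty diagram and
$$\alpha\otimes\beta\in L\iff \alpha\in L\text{ and }\beta\in L.$$

Languages are symmetric unless we say otherwise. A multiplicative language is then determined by its connected members, and these may be chosen arbitrarily.

**Definition 3.** A *monoidal automaton* consists of a finite set $Q$ and a relation $\Delta_\gamma\subseteq Q^n\times Q^m$ for each generator $\gamma:n\to m$. It is *deterministic* if each relation is a partial function, which we then write $\delta_\gamma$. A *run* labels the wires of a diagram by states so that each box satisfies its relation. The automaton *accepts* the scalars that have a run. A language is *regular* if it is the language of an automaton, and *deterministic* if it is the language of a deterministic automaton.

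A deterministic automaton has at most one run on $\alpha:0\to r$. When the run exists, $\delta(\alpha)\in Q^r$ denotes its states at the outputs. In Section 5 we temporarily allow $Q$ to be infinite.

### 3.3 The syntactic congruence

**Definition 4.** A *context* for diagrams $n\to m$ is an expression $C[-]=\lambda;(\mathrm{id}_j\otimes-\otimes\mathrm{id}_k);\rho$ whose values are scalars. Put $\alpha\equiv\alpha'$ if $C[\alpha]\in L\iff C[\alpha']\in L$ for all contexts $C$. This is a congruence for composition and monoidal product. Its quotient $\mathrm{Syn}(L)$ is the *syntactic prop* of $L$, or its *syntactic pro* if $L$ is planar. We write $s_L(n,m)$ for the cardinality of $\mathrm{Syn}(L)(n,m)$.

In the symmetric case, every context for diagrams $0\to r$ has the form $-;\beta$. On these diagrams $\equiv$ is therefore the analogue of Nerode's equivalence on prefixes.

**Observation 5** (cf. [6, §3.5, §5]). The language $L$ of an automaton with $N$ states is multiplicative, and $s_L(n,m)\leqslant 2^{N^{n+m}}$. If the automaton is deterministic, then $s_L(0,n)\leqslant N^n+1$.

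Indeed, runs on separate components are independent, and diagrams that induce the same relation between input and output states are congruent. This holds in both the planar and the symmetric case.

## 4 The exchange property and the growth gap

Throughout this section and the next, $L$ is a multiplicative language.

**Definition 6.** A diagram $\alpha:0\to r$ is *live* if $\alpha;\beta\in L$ for some $\beta$.

Liveness is invariant under $\equiv$ and under permutation of outputs. If $\alpha;\varphi$ is live, so is $\alpha$. By multiplicativity, $\alpha\otimes\alpha'$ is live exactly when both factors are, and a scalar is live exactly when it belongs to $L$.

**Lemma 7.** Let $\alpha_1,\alpha_2:0\to r$.

1. If $\alpha'$ is live and $\alpha_1\otimes\alpha'\equiv\alpha_2\otimes\alpha'$, then $\alpha_1\equiv\alpha_2$.
2. If $\alpha_1\otimes\alpha_1\equiv\alpha_2\otimes\alpha_2$, then $\alpha_1\equiv\alpha_2$.

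*Proof.* For (1), choose $\beta'$ with $\alpha';\beta'\in L$. Then $\alpha_j;\beta\in L$ if and only if $(\alpha_j\otimes\alpha');(\beta\otimes\beta')\in L$. For (2), $\alpha_j;\beta\in L$ if and only if $(\alpha_j\otimes\alpha_j);(\beta\otimes\beta)\in L$. ∎

Two wires that carry the same state can be exchanged without an automaton noticing. We turn this into a definition that refers only to $L$.

**Definition 8.** A *live output* is a pair $(\alpha,i)$, where $\alpha:0\to r$ is live and $1\leqslant i\leqslant r$. Put $(\alpha,i)\sim(\alpha',j)$ if
$$(\alpha\otimes\alpha');(i\;\;r{+}j)\ \equiv\ \alpha\otimes\alpha',$$
where $(i\;\;r{+}j)$ is the transposition of the two outputs. The language has the *exchange property* if $\sim$ is reflexive.

**Example 9.** Take generators $\mathrm{root}:0\to1$, $f:1\to2$ and $\ell_0,\ell_1:1\to0$. Let the connected members of $L$ be the trees $f(\ell_0,\ell_1)$ and $f(\ell_1,\ell_0)$, and put $\alpha=\mathrm{root};f$. Then $(\alpha\otimes\alpha);(\ell_0\otimes\ell_1\otimes\ell_1\otimes\ell_0)$ belongs to $L$. Exchanging the first outputs of the two copies of $\alpha$ produces $f(\ell_1,\ell_1)$ and $f(\ell_0,\ell_0)$, so $(\alpha,1)\not\sim(\alpha,1)$. This is the classical obstruction to top-down determinism for trees [8].

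**Theorem 10** (Growth gap). If $\alpha:0\to r$ is live and $(\alpha,i)\not\sim(\alpha,i)$, then $s_L(0,rk)\geqslant k!$ for every $k$.

*Proof.* For $\pi\in S_k$, let $\hat\pi$ permute the $i$-th outputs of the $k$ factors of $\alpha^{\otimes k}$ according to $\pi$, fixing all other outputs. Since $\equiv$ is a congruence, this gives an action of $S_k$ on $\mathrm{Syn}(L)(0,rk)$. Let $G_k$ be the stabilizer of the class of $\alpha^{\otimes k}$. It suffices to show that $G_k$ is trivial.

For $\rho\in S_k$, let $\tilde\rho$ permute the $k$ whole blocks of $r$ outputs. As $\alpha$ has no inputs, $\alpha^{\otimes k};\tilde\rho=\alpha^{\otimes k}$. Conjugating $\hat\pi$ by $\tilde\rho$ amounts to conjugating $\pi$ by $\rho$. Hence $G_k$ is a *normal* subgroup of $S_k$.

Suppose that $G_k$ is non-trivial. Tensoring with $\alpha$ shows that $G_k\subseteq G_{k+1}$, so we may assume $k\geqslant5$. Then $G_k$ contains the alternating group, and in particular $(1\,2)(3\,4)$. With $\xi=(\alpha\otimes\alpha);(i\;\;r{+}i)$, this says
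$$\xi\otimes\xi\otimes\alpha^{\otimes(k-4)}\ \equiv\ (\alpha\otimes\alpha)\otimes(\alpha\otimes\alpha)\otimes\alpha^{\otimes(k-4)}.$$
The two parts of Lemma 7 give $\xi\equiv\alpha\otimes\alpha$, contrary to the hypothesis. ∎

## 5 The canonical automaton

Until Theorem 18, we assume that $L$ has the exchange property.

### 5.1 States

**Lemma 11.** The relation $\sim$ is an equivalence relation on live outputs.

*Proof.* It is reflexive by assumption, and symmetric by naturality of the symmetry. Let $(\alpha,i)\sim(\alpha',j)\sim(\alpha'',l)$. The permutations that fix the class of $\alpha\otimes\alpha'\otimes\alpha''$ form a group. This group contains the transposition of the first and second marked outputs, and that of the second and third. It therefore contains the transposition of the first and third. Now move $\alpha'$ to the end and cancel it by Lemma 7. ∎

Let $Q_L$ be the set of equivalence classes, which we call *states*. For live $\alpha:0\to r$, let $\mathrm{st}(\alpha)\in Q_L^r$ list the states of its outputs.

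**Lemma 12.** Let $\alpha:0\to r$ be live.

1. If $\alpha\equiv\alpha'$, then $\mathrm{st}(\alpha)=\mathrm{st}(\alpha')$.
2. If $\varphi$ has a bare wire from input $i$ to output $j$ and $\alpha;\varphi$ is live, then $(\alpha,i)\sim(\alpha;\varphi,j)$.
3. If a permutation $\pi$ fixes the tuple $\mathrm{st}(\alpha)$, then $\alpha;\pi\equiv\alpha$.

*Proof.* By the exchange property, $(\alpha\otimes\alpha);(i\;\;r{+}i)\equiv\alpha\otimes\alpha$. For (1), replace the second factor on each side by $\alpha'$. For (2), compose each side with $\mathrm{id}_r\otimes\varphi$. The transposition slides along the bare wire and becomes $(i\;\;r{+}j)$.

For (3), it suffices to treat a transposition $(i\;j)$ with $(\alpha,i)\sim(\alpha,j)$. Both $(i\;\;r{+}j)$ and $(j\;\;r{+}j)$ fix the class of $\alpha\otimes\alpha$, and hence so does $(i\;j)$. Cancel the second factor. ∎

By (2), an output keeps its state when we permute outputs, tensor with a live diagram, or attach boxes to other outputs, as long as the result is live.

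### 5.2 Transitions

**Lemma 13.** Let $\gamma:n\to m$ be a generator, and let $\alpha,\alpha'$ be live diagrams whose first $n$ outputs have the same states. If $\alpha\cdot\gamma$ is live, then so is $\alpha'\cdot\gamma$, and their first $m$ outputs have the same states.

*Proof.* In $\alpha\otimes\alpha'$, let $\pi$ exchange the first $n$ outputs of $\alpha$ with those of $\alpha'$. By Lemma 12, $\alpha\otimes\alpha'\equiv(\alpha\otimes\alpha');\pi$. Attaching $\gamma$ to the first $n$ wires gives
$$(\alpha\cdot\gamma)\otimes\alpha'\ \equiv\ (\alpha\otimes(\alpha'\cdot\gamma));\pi',$$
where $\pi'$ is a permutation that brings the outputs of the new box to the first $m$ positions. The left side is live, so the right side is live, and so is $\alpha'\cdot\gamma$. Lemma 12(1) and (2) identify the states in the first $m$ positions. ∎

**Definition 14.** The *canonical automaton* $M_L$ has the possibly infinite state set $Q_L$. For $\gamma:n\to m$, put $\delta_\gamma(\vec q)=\vec q\,'$ if there is an $\alpha$ such that $\alpha\cdot\gamma$ is live, $\mathrm{st}(\alpha)$ begins with $\vec q$, and $\mathrm{st}(\alpha\cdot\gamma)$ begins with $\vec q\,'$. By Lemma 13, this is a partial function $Q_L^n\rightharpoonup Q_L^m$.

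**Proposition 15.** The automaton $M_L$ has a run on $\alpha:0\to r$ if and only if $\alpha$ is live, and then $\delta(\alpha)=\mathrm{st}(\alpha)$. In particular, $M_L$ accepts exactly $L$.

*Proof.* We use induction on the construction of $\alpha$ from Section 3.1. The empty diagram is live and has a run. Permutations are covered by Lemma 12(2).

Consider $\alpha\cdot\gamma$. If $\alpha$ is not live, then $\alpha\cdot\gamma$ is not live and has no run. If $\alpha$ is live, then by Lemma 13, $\delta_\gamma$ is defined on the first $n$ entries of $\mathrm{st}(\alpha)$ exactly when $\alpha\cdot\gamma$ is live. In that case it returns the states of the new outputs, and the other outputs keep their states by Lemma 12(2). ∎

**Proposition 16** (Minimality). Let $M$ be a deterministic automaton for $L$. There is a surjection onto $Q_L$ from the set of states of $M$ that occur in runs on members of $L$. It sends these runs to the runs of $M_L$.

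*Proof.* The automaton $M$ has a run on every live diagram, and the states in question are those that it assigns to live outputs. Suppose that it assigns the same state to $(\alpha,i)$ and $(\alpha',j)$. Exchanging these outputs in $\alpha\otimes\alpha'$ does not change the tuple computed by $M$, so $(\alpha,i)\sim(\alpha',j)$. Thus the state assigned by $M$ determines the state in $Q_L$, and every state in $Q_L$ arises in this way. ∎

### 5.3 Finiteness and the Myhill–Nerode theorem

It remains to bound $Q_L$. The growth of $s_L(0,n)$ does not do this, because a state may occur only alongside many other wires (Theorem 27(3)). Instead we store each state in a diagram $1\to1$.

Let $w$ be a wire of a scalar $D\in L$. *Cutting* $w$ gives a diagram $D^w:1\to1$. Its input leads to the port where $w$ ended, and its output comes from the port where $w$ began. As $D$ is acyclic, no directed path joins the input of $D^w$ to its output. Hence, if $w$ has state $q$ in the run of $M_L$ on $D$, then the partial function that $M_L$ assigns to $D^w$ sends $q$ to $q$ and *takes no value other than $q$*.

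**Lemma 17.** $|Q_L|\leqslant s_L(1,1)$.

*Proof.* Each state $q$ occurs on a wire $w$ of some $D\in L$. Choose such a pair and put $e_q=D^w$. Suppose that $e_p\equiv e_q$, and take a live $\alpha$ whose first output has state $q$. Then $\alpha\cdot e_q$ has a run, so it is live, and its first output has state $q$. By Lemma 12(1), the same holds for $\alpha\cdot e_p$. But $e_p$ can only output $p$. So $p=q$. ∎

**Theorem 18** (Myhill–Nerode). A symmetric monoidal language $L$ is deterministic if and only if it is multiplicative, $s_L(1,1)$ is finite, and $s_L(0,n)$ grows at most exponentially.

More precisely, for multiplicative $L$ with $s_L(1,1)$ finite, the following are equivalent:

1. $L$ is deterministic;
2. there is a constant $\kappa$ with $s_L(0,n)\leqslant\kappa^n+1$ for all $n$;
3. for each $r\geqslant1$ there is a $k$ with $s_L(0,rk)<k!$;
4. $L$ has the exchange property.

When these hold, $M_L$ is a minimal deterministic automaton for $L$, with at most $s_L(1,1)$ states.

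*Proof.* Observation 5 shows that the conditions in the first statement are necessary, and that (1) implies (2). Clearly (2) implies (3). Theorem 10 shows that (3) implies (4). Proposition 15 and Lemma 17 show that (4) implies (1), and Proposition 16 gives minimality. ∎

**Example 19.** Suppose that all generators have coarity at most $1$, as for words and bottom-up trees. Each component of a diagram $\alpha:0\to r$ then has at most one output. Exchanging corresponding outputs of $\alpha\otimes\alpha$ returns the same diagram, so the exchange property is automatic. For words, $\sim$ is Nerode's equivalence on prefixes with non-empty residual, and $M_L$ is the usual minimal partial automaton.

## 6 Determinizable languages

### 6.1 Regular symmetric languages

A regular language is multiplicative and has $s_L(1,1)$ finite. So growth alone decides whether it is deterministic. When it is, determinization costs no more than it does for words.

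**Theorem 20.** Let $L$ be accepted by an automaton $\Delta$ with $N$ states. Then exactly one of the following holds:

1. $L$ is accepted by a deterministic automaton with fewer than $2^N$ states;
2. there is an $r\geqslant1$ such that $s_L(0,rk)\geqslant k!$ for all $k$.

*Proof.* By Theorem 18, we need only bound $Q_L$ when $L$ has the exchange property. For $q\in Q_L$, let $U(q)$ be the set of states $p$ of $\Delta$ such that some wire of some member of $L$ has state $q$ under $M_L$ and state $p$ in some run of $\Delta$. This set is non-empty. We show that $U(q)=U(q')$ implies $q=q'$.

Let $\alpha;\beta\in L$, where output $i$ of $\alpha$ has state $q$. A run of $\Delta$ labels this wire by some $p\in U(q)=U(q')$. Choose $D$ and $w$ witnessing $p\in U(q')$, and let $\tilde\alpha$ be $\alpha$ with $D^w$ attached to output $i$. The two runs of $\Delta$ combine, so $\tilde\alpha;\beta\in L$. The tuple $\mathrm{st}(\tilde\alpha)$ is $\mathrm{st}(\alpha)$ with its $i$-th entry changed to $q'$. Likewise, we can change an entry $q'$ to $q$ and preserve acceptance.

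Now take live outputs of $\alpha$ and $\alpha'$ with states $q$ and $q'$, and let $\tau$ exchange them in $\alpha\otimes\alpha'$. By Proposition 15, whether a live diagram followed by $\beta$ belongs to $L$ depends only on its states and on $\beta$. Two changes of the above kind therefore show that $(\alpha\otimes\alpha');\beta\in L$ implies $(\alpha\otimes\alpha');\tau;\beta\in L$. Replacing $\beta$ by $\tau;\beta$ gives the converse. Hence $q=q'$. ∎

We recall causal closure from [6, §6], read for symmetric diagrams. A *cartesian restriction prop* [3] is a prop whose objects carry coherent commutative comonoids, with natural comultiplication $\mathrm{copy}_r:r\to2r$. Let $\mathcal H$ be the canonical morphism from $\mathscr S\Gamma$ to the free cartesian restriction prop on $\Gamma$. A scalar $h$ of the latter is a *causal history* of $D$ if $\mathcal H(D)\otimes h=\mathcal H(D)$. The *causal closure* of $L$ consists of those $D$ for which $\mathcal H(D)$ is a monoidal product of causal histories of members of $L$. A language is *causally closed* if it equals its causal closure.

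**Theorem 21.** A regular symmetric language is deterministic if and only if it is causally closed.

*Proof.* Necessity is the argument of [6]. Partial functions between powers of $Q$ form a cartesian restriction prop, so a deterministic automaton factors through $\mathcal H$. The extended automaton accepts the causal histories of accepted scalars, and hence their products.

Conversely, membership of $D$ in a causally closed language depends only on $\mathcal H(D)$. For $\alpha:0\to r$, naturality gives $\mathcal H(\alpha\otimes\alpha)=\mathcal H(\alpha);\mathrm{copy}_r$. Coherence and commutativity give $\mathrm{copy}_r;(i\;\;r{+}i)=\mathrm{copy}_r$. So $\alpha\otimes\alpha$ and $(\alpha\otimes\alpha);(i\;\;r{+}i)$ have the same image under $\mathcal H$, and are therefore congruent. Thus $L$ has the exchange property, and Theorem 18 applies. ∎

### 6.2 Planar languages with a symmetric syntactic pro

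Crossings need only exist up to syntactic congruence.

**Theorem 22.** Let $L$ be a multiplicative planar language such that $\mathrm{Syn}(L)$ admits the structure of a prop. Then $L$ is deterministic if and only if $s_L(1,1)$ is finite and $s_L(0,n)$ grows at most exponentially.

*Proof.* Necessity is Observation 5. For sufficiency, the quotient map $\mathscr F\Gamma\to\mathrm{Syn}(L)$ factors through a morphism of props $\Phi:\mathscr S\Gamma\to\mathrm{Syn}(L)$. Let $\tilde L$ consist of the scalars that $\Phi$ sends to the class of a member of $L$.

Every value of $\Phi$ is the class of a planar diagram, so $\tilde L$ is multiplicative. Diagrams with the same image under $\Phi$ are congruent for $\tilde L$, so $s_{\tilde L}\leqslant s_L$. Theorem 18 gives a deterministic automaton for $\tilde L$. A planar scalar lies in $L$ exactly when its network lies in $\tilde L$, so the same automaton recognizes $L$. ∎

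In a cartesian restriction prop, a morphism $0\to n$ with $n\geqslant1$ is the monoidal product of its $n$ projections. This gives $s_L(0,n)\leqslant s_L(0,1)^n$, so Theorem 22 contains the sufficient condition of [6, §7.2].

## 7 The limits of counting

One family of examples shows that the hypotheses of Theorem 18 are needed.

### 7.1 Threads

**Definition 23.** The alphabet $\Theta$ has the following generators. We annotate each port with a type: *control*, written $\bullet$, or *token*, written $1$ or $2$.
$$\begin{array}{llll}
\triangleright:()\to(\bullet), & a:(\bullet)\to(1,\bullet), & b:(\bullet)\to(\bullet,2), & z_1:(\bullet)\to(\bullet),\\
\triangleleft:(\bullet)\to(), & c:(1,\bullet)\to(\bullet), & d:(\bullet,2)\to(\bullet), & z_2:(\bullet)\to(\bullet).
\end{array}$$
A diagram is *well typed* if wires between boxes join ports of equal type. The control wires of a well-typed scalar form disjoint paths from $\triangleright$ to $\triangleleft$ that cover all boxes. We call these paths *threads*. Each thread spells a word over $\{a,b,c,d,z_1,z_2\}$. A thread is *isolated* if no token wire joins it to another thread.

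The types are not part of the alphabet. The well-typed scalars are recognized by a deterministic automaton $\mathsf T$ whose states are the three types.

**Definition 24.** For a set $S$ of positive integers, let $W_S=\{a^Nb^Nc^Nd^N\mid N\in S\}$. We define three multiplicative languages of well-typed scalars:

- $K_S$: every thread is isolated and spells a word of $W_S$;
- $E_S$: every thread spells a word of $W_S$;
- $J_S$: every isolated thread spells a word of $W_S$.

The multiplicative planar language $P_S$ consists of the planar scalars whose networks lie in $K_S$.

Let $\omega(i,j)$ be the planar diagram with one thread, spelling $a^ib^jc^id^j$, whose tokens of type $1$ are nested above the thread and whose tokens of type $2$ are nested below it. It belongs to any one of the four languages exactly when $i=j\in S$. So distinct sets $S$ give distinct languages.

**Lemma 25.** If $S$ is infinite, none of $K_S,E_S,J_S,P_S$ is regular.

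*Proof.* Suppose that an automaton with state set $Q$ recognizes one of them. Take a run on $\omega(N,N)$, with $N\in S$ and $N\geqslant|Q|^2$. For $0\leqslant h\leqslant N$, consider the pair of states on the control wire after the first $h$ boxes $a$ and on the control wire before the last $h$ boxes $c$. These pairs coincide for some $h<h'$. Delete the boxes $a$ numbered $h+1,\dots,h'$, together with the boxes $c$ that consume their tokens. This leaves a run on $\omega(N-h'+h,N)$, a contradiction. ∎

Nevertheless, a narrow piece of a thread carries little information. Write $\approx$ for the syntactic congruence of the word language $W_S$. The *imbalance* of a word $u$ is $\bigl||u|_a-|u|_c\bigr|+\bigl||u|_b-|u|_d\bigr|$.

**Lemma 26.** For $k\geqslant1$, the words of imbalance at most $k$ lie in at most $48^k$ classes of $\approx$.

*Proof.* Words that are not factors of members of $W_S$ lie in one class. Let $u=a^ib^jc^ld^h$ be a factor of $a^Nb^Nc^Nd^N\in W_S$, with imbalance at most $k$.

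If $i,h>0$, then $j=l=N$, and $xuy\in W_S$ exactly when $x=a^{N-i}$ and $y=d^{N-h}$. Both exponents are at most $k$. This gives at most $(k+1)^2$ classes.

If $i=0$, then $l\leqslant k$. If moreover $j,h>0$, then $j,h\leqslant N=l\leqslant k$. Otherwise one of $j,h$ is zero and the other is at most $k$. The case $h=0$ is symmetric. These cases give at most $(k+1)^4$ words.

The total is at most $3(k+1)^4\leqslant48^k$. ∎

### 7.2 Planar languages and the sharpness of Theorem 18

**Theorem 27.** For every $S$, and with $t=n+m$:

1. $s_{P_S}(n,m)\leqslant1+768^t$;
2. $s_{K_S}(n,m)\leqslant1+(192t)^t$;
3. $s_{E_S}(0,m)\leqslant1+288^m$.

*Proof.* See Appendix A. ∎

By (1) and Lemma 25, there is a continuum of non-regular multiplicative planar languages whose syntactic pros grow exponentially in *both* arguments. In particular, the converse of the local finiteness lemma of [6] is false. By (2), the growth condition in Theorem 18 cannot be relaxed to $2^{O(n\log n)}$. By (3), finiteness of $s_L(1,1)$ cannot be omitted.

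### 7.3 Non-deterministic automata

For non-deterministic automata, the natural quantity to count is the number of rectangles, as in communication complexity.

**Definition 28.** Let $b_L(n,m)$ be the least number of sets of the form $X\times Y$ whose union is $\{(\alpha,C)\mid \alpha:n\to m,\ C[\alpha]\in L\}$.

An automaton with $N$ states gives $b_L(n,m)\leqslant N^{n+m}$, with one rectangle for each labelling of the boundary of the hole. Also $s_L(n,m)\leqslant2^{b_L(n,m)}$. So one might hope that multiplicativity and exponential growth of $b_L$ characterize regular symmetric languages. To refute this, we need an auxiliary automaton.

**Lemma 29.** There is an automaton $\mathsf A$ that accepts exactly the well-typed scalars with no isolated thread.

*Proof.* A control wire carries one of two colours and a flag. A token wire carries its type and two colours, one for each end. The box $\triangleright$ guesses a colour, which stays constant along the thread, and starts with the flag lowered. A box at the end of a token wire checks that the colour for that end is its own, and raises the flag if the two colours differ. The box $\triangleleft$ requires a raised flag.

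A run exists exactly when the diagram is well typed and the threads can be coloured so that each is joined to one of the other colour. This is impossible if some thread is isolated. Otherwise, properly two-colour a spanning forest of the graph of threads. ∎

**Theorem 30.** There is a constant $\kappa$ such that $b_{J_S}(n,m)\leqslant\kappa^{n+m}$ for all $S,n,m$. Hence a continuum of non-regular multiplicative symmetric languages have exponentially bounded $b_L$.

*Proof.* See Appendix A. ∎

**Remark 31.** No other choice of bounds would help. Take generators $\sigma_q:0\to1$ and $\tau_q:1\to0$ for $1\leqslant q\leqslant N$, with $N\geqslant2$, and the deterministic language whose connected members are the $\sigma_q;\tau_q$. The diagrams $(\tau_{q_1}\otimes\dots\otimes\tau_{q_n});(\sigma_{p_1}\otimes\dots\otimes\sigma_{p_m})$ show that $s_L(n,m)\geqslant1+N^{n+m}$ and $b_L(n,m)\geqslant N^{n+m}$, in both the planar and the symmetric case. So any upper bound on these numbers that admits all deterministic languages also admits the non-regular languages $P_S$ (for $s_L$) or $J_S$ (for $b_L$).

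## 8 Undecidability of determinizability

The criteria of Section 6 cannot be checked by an algorithm. The proof uses the standard device of accepting everything except a correct computation.

**Theorem 32.** Deciding whether an automaton over $\Theta$ recognizes a deterministic symmetric language is $\Pi^0_1$-complete. So is deciding whether it recognizes the same symmetric language as $\mathsf T$.

*Proof.* Membership in a regular language is decidable. Inequivalence with $\mathsf T$ has a finite witness, and so does failure of the exchange property. By Theorem 18, both problems are in $\Pi^0_1$.

For hardness, read $a,c$ as incrementing and decrementing counter $1$, read $b,d$ likewise for counter $2$, and read $z_j$ as testing counter $j$ for zero. Call a word *faithful* if the counters start and end at zero, never become negative, and pass every test. By Minsky's theorem [11], it is $\Sigma^0_1$-complete to decide whether a regular word language $R$ contains a faithful word. We may assume that every word of $R$ begins with $ac$.

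Let $L_R$ consist of the well-typed scalars in which no isolated thread spells a faithful word of $R$. We claim that it is recognized by the disjoint union of $\mathsf A$ and three further automata, each of which also checks types:

- $\mathsf B$ checks that every thread spells a word outside $R$.
- $\mathsf B_j$, for $j=1,2$, allows tokens of type $j$ to be marked. It checks that every thread emits exactly one marked token and consumes exactly one, with a box $z_j$ after the emission and before the consumption.

A disjoint union accepts a scalar when each component is accepted by some summand. Well-typed components with several threads are accepted by $\mathsf A$. In an isolated thread, the token wires match decrements bijectively with earlier increments. So the counters stay non-negative and end at zero, and the value of counter $j$ at a test is the number of its tokens in transit. The word is therefore unfaithful exactly when $\mathsf B_1$ or $\mathsf B_2$ accepts. This proves the claim.

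If $R$ has no faithful word, then $L_R$ is the language of $\mathsf T$. Otherwise, let $D$ be an isolated thread spelling such a word. Write $D=\alpha;\beta$, where $\alpha=\triangleright;a$, so that the first output of $\alpha$ is a token. Then $(\alpha\otimes\alpha);(\beta\otimes\beta)\notin L_R$. Exchanging the two token outputs joins the two threads, and gives a member of $L_R$. So $\alpha$ is live and the exchange property fails. Hence $L_R$ is not deterministic, and in particular differs from the language of $\mathsf T$. ∎

## 9 Conclusion and future work

For symmetric diagrams and deterministic automata, the Myhill–Nerode theorem holds once finite index is supplemented by exponential growth. For planar diagrams, or for non-deterministic automata, no upper bound on the size of the syntactic data gives such a theorem. This leaves room for characterizations of other kinds, which we have not obtained.

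It would be interesting to know whether the symmetry in Theorem 22 can be weakened to a braiding. The proof of Theorem 10 relies on the scarcity of normal subgroups in symmetric groups, and braid groups have many more. Another direction is to replace acceptance by a weight in an abelian group. Lemma 7(2) then holds only up to a sign, which suggests that states would acquire a parity, as they do in [15]. Finally, the canonical automaton is a natural target for algorithms that learn languages of diagrams from queries.

## A Details for Section 7

No directed path in a context leads from an output of the hole to an input. Hence each thread of a well-typed $C[\alpha]$ passes through the hole at most once. It does so either along a bare wire or along a *segment*, that is, a maximal control path of boxes of $\alpha$.

**Proof of Theorem 27.** Call $\alpha$ *viable* for a language if some context makes it a member. The non-viable diagrams form a single syntactic class.

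*Part (2).* Let $\alpha:n\to m$ be viable for $K_S$. It is well typed, and its components that miss the boundary belong to $K_S$. Distinct segments lie on distinct threads in any well-typed completion, so they are not connected. Thus every other component is a bare wire, or a single segment with its token wires. If such a segment has $k$ boundary points, its word has imbalance at most $k$.

The *record* of $\alpha$ consists of:

- the partition of the $t$ boundary points into components;
- for each boundary point, either the type of its port or the fact that it lies on a bare wire;
- for each segment that meets the boundary, the $\approx$-class of its word.

For any context $C$, the record determines whether $C[\alpha]$ is well typed. It also determines whether all its threads are isolated, and whether they all spell words of $W_S$. So the record determines the syntactic class of $\alpha$. By Lemma 26, each partition gives at most $4^t\cdot48^t=192^t$ records, and there are at most $t^t$ partitions.

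*Part (1).* The class of a viable planar diagram for $P_S$ is determined by the record of its network. Its components give a non-crossing partition of the boundary points in their cyclic order. The number of these partitions is a Catalan number, at most $4^t$. This gives at most $768^t$ records.

*Part (3).* Let $\alpha:0\to m$ be viable for $E_S$. Its complete threads spell words of $W_S$. Each other segment ends at a control output and spells a prefix of such a word. For a prefix $u$ we have $|u|_a\geqslant|u|_c$ and $|u|_b\geqslant|u|_d$, so the imbalances of these segments add up to the number of token outputs.

The class of $\alpha$ is determined by the types of its outputs and the $\approx$-classes of these prefixes. There are at most $3^m$ choices of types. For each control output, let $k$ be one more than the imbalance of its prefix. These numbers are positive and have sum at most $m$, so there are at most $2^m$ choices for them. Lemma 26 then leaves at most $48^m$ choices of classes. The product is $288^m$. ∎

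**Proof of Theorem 30.** Put $t=n+m$. For each pair $(\alpha,C)$ with $C[\alpha]\in J_S$, fix a run of the disjoint union $\mathsf A+\mathsf T$ on $C[\alpha]$ that uses $\mathsf T$ on the isolated threads and $\mathsf A$ on all other components.

Consider an isolated thread whose control path meets the boundary of the hole. Its word factors as $xuy$, where the three parts are read before, inside and after the hole, and a missing part is empty. Call the thread *bridged* if a token wire that avoids the hole joins its part $x$ to its part $y$. Its *label* is the $\approx$-class $[u]$ if it is bridged, and the triple $([x],[u],[y])$ otherwise.

The *signature* of $(\alpha,C)$ consists of the states of the run at the $t$ boundary points, together with the label of the thread at each boundary point that carries the control state of $\mathsf T$.

*There are exponentially many signatures.* Suppose that the component of a labelled thread meets the boundary in $k$ points. Every token wire with exactly one end on $u$ crosses the boundary. If the thread is not bridged, the same holds for $x$ and for $y$. So all words in the label have imbalance at most $k$, and Lemma 26 allows at most $(2\cdot48^3)^k$ labels.

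Each thread has at most two control points on the boundary. Hence the numbers $k$, taken over all labelled points, sum to at most $2t$, and there are at most $2^{2t}$ choices for them. If $\mathsf A+\mathsf T$ has $N_0$ states, there are therefore at most $\kappa^t$ signatures, where $\kappa=4N_0(2\cdot48^3)^2$.

*Each signature gives a rectangle.* Let $(\alpha,C)$ and $(\alpha',C')$ have the same signature. It suffices to show that $C'[\alpha]\in J_S$. The two runs combine to a run on $C'[\alpha]$, so this scalar is well typed. Let $\theta$ be one of its isolated threads. By Lemma 29, the combined run uses $\mathsf T$ on $\theta$.

If the control path of $\theta$ misses the boundary, then it is also a thread of $C[\alpha]$ or of $C'[\alpha']$ on which $\mathsf T$ is used. It therefore spells a word of $W_S$.

Otherwise $\theta$ spells $x'uy'$, with $u$ read in $\alpha$ and $x',y'$ read in $C'$. The thread of $C[\alpha]$ with the same passage through the hole uses $\mathsf T$, so it spells some $xuy\in W_S$. There are two cases.

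- *This thread is not bridged.* Equality of the labels at the entry and exit points gives $x'\approx x$ and $y'\approx y$. If one of these points is absent, the corresponding two words are both empty. Hence $x'uy'\in W_S$.
- *This thread is bridged.* Then $\theta$ has an entry point. The thread of $C'[\alpha']$ through that point has the same label, so it is bridged and spells some $x'u'y''\in W_S$ with $u'\approx u$. A token wire of $C'$ joins its parts $x'$ and $y''$. This wire is still present in $C'[\alpha]$. Since $\theta$ is isolated, the part $y''$ lies on $\theta$, and so it is the part $y'$. Hence $x'uy'\in W_S$.

Thus $C'[\alpha]\in J_S$, and $b_{J_S}(n,m)\leqslant\kappa^t$. The last assertion of the theorem follows from Lemma 25. ∎
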